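\documentclass[11pt]{amsart}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\wX}{\widetilde{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{Non-equivariant log del Pezzo surfaces in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

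\begin{abstract}
A log del Pezzo surface is \emph{equivariant} if it has the same automorphism scheme as its minimal resolution. Martin and Stadlmayr proved that del Pezzo surfaces with rational double points are equivariant in characteristic $p>7$. We show that all $\varepsilon$-lc del Pezzo surfaces in characteristic $p>0$ are equivariant if and only if $p>\max\{7,4/\varepsilon-1\}$. For $p\geq 11$, we give equations for all non-equivariant log del Pezzo surfaces whose minimal log discrepancy exceeds $7/(2p+1)$.

We also determine, for every $p$, the klt surface singularities all of whose infinitesimal automorphisms lift to the minimal resolution. For surfaces with rational singularities, we bound the index of the subgroup scheme that lifts.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$. Let $X$ be a normal proper surface with minimal resolution $\pi\colon\wX\to X$. Blanchard's Lemma \cite[Theorem 7.2.1]{Br} makes $\Aut^0_{\wX}$ a closed subgroup scheme of $\Aut^0_X$, and $X$ is called \emph{equivariant} if the two agree. We are mainly interested in \emph{log del Pezzo surfaces}, that is, klt surfaces with $-K_X$ ample. For these, $X$ and $\wX$ have the same abstract automorphisms, so equivariance means $\Aut_X=\Aut_{\wX}$. It implies $H^0(X,T_X)=H^0(\wX,T_{\wX})$.

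Martin and Stadlmayr \cite[Theorems 1.1 and 1.2]{MS} studied del Pezzo surfaces with rational double points (RDPs). They proved that such a surface is equivariant unless $p\leq 7$ and it has a singularity from an explicit list, and they classified the exceptions for $p=3,5,7$. The bound $p\leq7$ does not survive the passage to klt singularities. To measure how it fails, let $\mld(X)\leq 1$ be the smallest log discrepancy of a prime divisor over $X$, and call $X$ \emph{$\varepsilon$-lc} if $\mld(X)\geq\varepsilon$. The RDP del Pezzo surfaces are the case $\varepsilon=1$ of our first result.

\begin{Theorem}\label{thm: threshold}
Let $0<\varepsilon\leq 1$. Every $\varepsilon$-lc del Pezzo surface over $k$ is equivariant if and only if
$$p>\max\Big\{7,\ \frac4\varepsilon-1\Big\}.$$
\end{Theorem}

In particular, excluding the primes $2,3,5,7$ suffices precisely when $\varepsilon>1/3$. Theorem \ref{thm: threshold} follows from a classification that reaches beyond the critical value $\varepsilon=4/(p+1)$.

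\begin{Theorem}\label{thm: classification}
Let $p\geq 11$ and let $X$ be a log del Pezzo surface with $\mld(X)>7/(2p+1)$. Then $X$ is non-equivariant if and only if
$$X\cong\{uv=(s-t)^ps^it^j\}\subseteq\bbP(1,1,c_1,c_2)$$
for some $i,j\geq0$ and $c_1,c_2\geq 1$ with $c_1+c_2=p+i+j$. In this case, $\mld(X)=2/\max\{c_1,c_2\}$, the subgroup scheme $\Aut^0_{\wX}$ has index $p$, and $\Aut_X^0=\langle\mu_p,\Aut^0_{\wX}\rangle$, where $\mu_p$ acts as $[\lambda s:t:\lambda^iu:v]$.
\end{Theorem}

The proof has a local part and a global part. Call a surface singularity \emph{equivariant} if all its infinitesimal automorphisms, over arbitrary Artinian bases, lift to the minimal resolution. Call it \emph{$T$-equivariant} if all its derivations lift. The second notion goes back to Wahl \cite{Wa}. It was settled for RDPs by Hirokado \cite{Hi} and for singularities resolved by a chain by Posva \cite[Proposition 2.3.5]{Po}; see \cite{ST} for more on derivations of RDPs. The lifting of group scheme actions is proved in \cite[Proposition 5.8]{MS} for $A_n$ with $n<p-1$. For the other RDPs, the argument of \cite{MS} relies on the classification of weak del Pezzo surfaces with vector fields. We remove both the del Pezzo and the RDP hypothesis.

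We use Artin's notation \cite{Ar} for RDPs. We write $\langle b;\Gamma_1,\Gamma_2,\Gamma_3\rangle$ for the star-shaped graph with a central $(-b)$-curve and arms $\Gamma_j$. An arm is recorded by the negatives of its self-intersection numbers.

\begin{Theorem}\label{thm: local}
A klt surface singularity is equivariant if and only if it is $T$-equivariant, and this holds if and only if it is none of the following:
\begin{enumerate}
\item $A_{n-1}$ with $p\mid n$;
\item for $p=5$: $E_8^0$;
\item for $p=3$: $E_6^0,E_6^1,E_7^0,E_8^0,E_8^1$;
\item for $p=2$: $E_6^0$, $E_7^r$ and $E_8^r$ with $0\leq r\leq 3$, and every singularity with one of the graphs
\begin{enumerate}
\item[(a)] $\langle2;[2],[2],\Gamma\rangle$ with $\Gamma$ arbitrary (this includes all $D_n^r$),
\item[(b)] $\langle2;[2],[2,2,2],[3]\rangle$,
\item[(c)] $\langle3;[2],[2],[2,\dots,2]\rangle$ with an odd number of curves in the last arm.
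\end{enumerate}
\end{enumerate}
If $p\geq5$, every log canonical surface singularity which is not klt is equivariant. A normal proper surface with equivariant singularities is equivariant.
\end{Theorem}

Proposition \ref{prop: nonklt} gives a sufficient criterion for arbitrary non-klt singularities. Example \ref{ex: counter} shows that $T$-equivariance does not imply equivariance in general.

For the non-equivariant RDPs $y$, define $e(y)$ by the following table, where $n_p$ is the largest power of $p$ dividing $n$. Put $e(y)=1$ for all other RDPs.
$$
\begin{array}{|c||c|c|c|c|c|c|c|c|c|}\hline
p&\text{any}&5&3&3&3&2&2&2&2\\\hline
y&A_{n-1}&E_8^0&E_6^0&E_8^0&E_6^1,E_7^0,E_8^1&D_n^r&E_6^0&E_7^r&E_8^r\ (r\leq3)\\\hline
e(y)&n_p&5&27&9&3&2^{n-1}n_2&2&16&128\\\hline
\end{array}
$$

\begin{Theorem}\label{thm: index}
Let $X$ be a normal proper surface and let $X'\to X$ be the minimal resolution of a set of rational singularities of $X$. Let $y_1,\dots,y_m$ be the RDPs obtained by contracting all exceptional $(-2)$-curves of $X'\to X$. Then $\Aut_X^0/\Aut_{X'}^0$ is finite, and its length divides $e(y_1)\cdots e(y_m)$.

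If $y$ is a non-equivariant RDP, and either $p\neq2$, or $y$ is of type $A$, or $y$ has upper index $0$, then the length $e(y)$ is attained by resolving a single point of type $y$ on a log del Pezzo surface.
\end{Theorem}

This extends \cite[Proposition 5.8, Remark 5.9]{MS}, which give the same bound for $A_n$ with $n\leq p-1$ and for $A_5$ with $p=3$.

\begin{Remark}
We do not classify the non-equivariant log del Pezzo surfaces with $p\leq 7$ or $\mld(X)\leq7/(2p+1)$. We also do not claim that $e(y)$ is optimal if $p=2$ and $r>0$.
\end{Remark}

The local results are proved in Sections \ref{sec: actions}--\ref{sec: rdp}. They show that, for $p\geq7$, a non-equivariant klt surface contains a point $A_{n-1}$ with $p\mid n$. In Section \ref{sec: ruling}, we determine the log del Pezzo surfaces with such a point and large $\mld$, by an argument which does not involve the characteristic. Section \ref{sec: final} concludes.

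\section{Group scheme actions on resolutions}\label{sec: actions}

By a \emph{singularity} we mean the completed local ring $R$ of a normal surface at a singular point. Let $A$ be a local Artinian $k$-algebra with residue field $k$. An \emph{infinitesimal automorphism} of a $k$-scheme $V$ over $A$ is an $A$-algebra automorphism of $\cO_V\otimes A$ which is the identity modulo $\fm_A$. We use the following elementary facts.
\begin{itemize}
\item Infinitesimal automorphisms restrict to open subsets, and they descend along every $\rho\colon V\to V'$ with $\rho_*\cO_V=\cO_{V'}$. So one that lifts to some resolution lifts to the minimal one.
\item An infinitesimal automorphism of a normal surface lifts to a resolution if and only if it is regular at the generic points of the exceptional curves. This can be tested after completing at the singular points.
\item A complete curve $C$ with $C^2<0$ in the smooth locus is preserved by every infinitesimal automorphism, because $H^0(\cO_C(C))=0$. Hence a liftable automorphism of $R$ preserves $\fm_R\otimes A$.
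\end{itemize}

\begin{Definition}
A singularity $R$ has \emph{defect at most $e$} if, for every infinitesimal automorphism $g$ of $R$ over any $A$, there is a local $k$-algebra $B$ of length at most $e$ with a homomorphism $B\to A$ such that $g$ modulo $\fm_BA$ lifts to the minimal resolution.
\end{Definition}

Thus, $R$ is equivariant if and only if it has defect at most $1$.

\begin{Lemma}\label{lem: index}
Let $X$ be a normal proper surface and let $X'\to X$ be the minimal resolution of points of defects at most $e_1,\dots,e_m$. Then $\Aut^0_X/\Aut^0_{X'}$ is finite, and its length is a power of $p$ not exceeding $e_1\cdots e_m$.
\end{Lemma}

\begin{proof}
Put $G=\Aut_X^0$ and $H=\Aut^0_{X'}$. Let $G_r$ and $H_r=H\cap G_r$ be the $r$-th Frobenius kernels. Apply the definition to the universal automorphism over $A=\cO(G_r)$, and let $B\to A$ be the tensor product of the resulting maps. Then $\Spec A/\fm_BA\subseteq H_r$, so Nakayama's Lemma gives
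$$|G_r|\leq\length(B)\cdot\length(A/\fm_BA)\leq e_1\cdots e_m|H_r|.$$
The local ring of $G/H$ at the base point injects into $\varprojlim\cO(G_r)$, and its image in $\cO(G_r)$ is $\cO(G_r/H_r)$. These images have bounded length and $G/H$ is connected, so $G/H=G_r/H_r$ for large $r$. Finally, $|G_r|$ and $|H_r|$ are powers of $p$.
\end{proof}

Let $Y\to\Spec R$ be a resolution whose reduced exceptional divisor $E$ has simple normal crossings, and put $S=T_Y(-\log E)$. Wahl \cite{Wa} uses sections of the sheaves $S(Z)|_Z$ to obstruct the lifting of derivations. The same sections govern all higher orders.

\begin{Definition}
A \emph{polar cycle} is a divisor $Z>0$ supported on $E$, together with a section $\xi$ of $S(Z)|_Z$ whose restriction to each irreducible component of $Z$ is non-zero.
\end{Definition}

Any non-zero section of $S(Z)|_Z=S(Z)/S$ yields a polar cycle contained in $Z$. Indeed, if it vanishes on a component $C$, it comes from $S(Z-C)/S$.

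\begin{Lemma}\label{lem: lifting}
Let $E'$ be a union of components of $E$ that supports no polar cycle. Let $g$ be an infinitesimal automorphism of $Y\setminus E'$ preserving the other components of $E$. Then $g$ extends to $Y$.
\end{Lemma}

\begin{proof}
We use induction on the length of $A$. Let $I\subseteq \fm_A$ be an ideal of length $1$. Modulo $I$, the automorphism $g$ extends to an automorphism $g'$ of $Y$, which preserves all components of $E$.

Cover $Y$ by finitely many affine open sets $V$, each with a $p$-basis containing equations of the components of $E\cap V$. By lifting the images of this basis, we lift $g'|_V$ to an automorphism $g_V$ over $A$ which preserves these components. On $V\setminus E'$, we have $gg_V^{-1}=\mathrm{id}+D_V$, where $D_V$ is a section of $S\otimes I\cong S$. The differences $D_V-D_{V'}$ are regular on $V\cap V'$. Hence the $D_V$ define a section of $S(Z)/S$ for some $Z$ supported on $E'$. This section vanishes by assumption, so every $D_V$ is regular.
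\end{proof}

\section{On equivariant singularities}\label{sec: twigs}

We keep the notation $Y,E,S$ and study polar cycles by their intersection numbers, following the method of \cite{Wa}. Let $C$ be a component of $E$ of genus $g_C$, meeting $E-C$ in $t_C$ points. The bundle $S|_C$ has a canonical nowhere vanishing section $\theta_C=x\partial_x$, where $x$ is a local equation of $C$. The quotient $S|_C/\cO_C\theta_C$ has degree $2-2g_C-t_C$.

Let $(Z,\xi)$ be a polar cycle and $C\subseteq Z$. We say that $\xi$ is \emph{radial} along $C$ if $\xi|_C$ lies in $\cO_C(Z)\theta_C$. Since $\xi|_C\neq0$, we have
\begin{equation}\label{eq: dichotomy}
Z\cdot C\geq0\ \text{ if $\xi$ is radial along $C$},\qquad Z\cdot C\geq 2g_C-2+t_C\ \text{ otherwise}.
\end{equation}
If $C\not\subseteq Z$, then $Z\cdot C\geq0$. We will also use the negativity lemma: a nef $\mathbb Q$-divisor supported on $E$ has no positive coefficient.

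A \emph{twig} attached to a component $E_0$ is a chain of smooth rational curves $E_1,\dots,E_l$ with $E_i^2=-b_i\leq-2$ and $E_{i-1}\cdot E_i=1$, having no other intersections with components of $E$. Define
$$\delta_{l+1}=0,\qquad\delta_l=1,\qquad\delta_{i-1}=b_i\delta_i-\delta_{i+1},\qquad\alpha=\delta_0,\qquad\beta=\delta_1.$$
The number $\alpha$ is the \emph{determinant} of the twig. We have $1\leq\beta\leq\alpha-1$, and $\beta=\alpha-1$ if and only if all $b_i$ equal $2$.

\begin{Lemma}\label{lem: twig}
Let $(Z,\xi)$ be a polar cycle with coefficients $z_0,\dots,z_l$ along $E_0,\dots,E_l$. Then $\alpha z_1\leq\beta z_0+1$. Call the twig \emph{critical} if equality holds.
\begin{enumerate}
\item If $z_0=0$, then $z_1=\dots=z_l=0$.
\item If the twig is critical and $\xi$ is radial along $E_0$, then $p\mid\alpha$.
\end{enumerate}
\end{Lemma}

\begin{proof}
By \eqref{eq: dichotomy}, we have $Z\cdot E_i\geq0$ for $0<i<l$ and $Z\cdot E_l\geq-1$. Hence
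$$\beta z_0-\alpha z_1=\sum_{i=1}^l\delta_i\,Z\cdot E_i\geq-1.$$
If $z_0=0$, this forces $z_1=0$, and (1) follows by induction on $l$.

In the critical case, $Z\cdot E_l=-1$ and $Z\cdot E_i=0$ for $0<i<l$. It follows that all $z_i$ are positive. Write $\theta_i=\theta_{E_i}$. The bundle $S|_{E_i}$ is the bundle of $\mathbb G_m$-invariant logarithmic vector fields on the total space of the normal bundle of $E_i$, which is a toric surface.

For $0<i<l$, this shows that $S|_{E_i}$ is trivial, and that $\theta_{i-1}+\theta_{i+1}=b_i\theta_i$ under the resulting identification of its fibres. For $i=l$, one toric fibre is missing from the boundary. The torus vector field $\theta_{l+1}:=b_l\theta_l-\theta_{l-1}$ vanishes simply along that fibre. It therefore spans a subbundle $\cO(1)\subseteq S|_{E_l}$ with quotient $\cO$.

As $Z\cdot E_l=-1$, the section $\xi|_{E_l}$ vanishes nowhere and points in the direction $\theta_{l+1}$. On the other curves of the twig, $S(Z)$ is trivial, so $\xi$ keeps this direction up to the point $E_0\cap E_1$. If $\xi$ is radial along $E_0$, then $\theta_0$ and $\theta_{l+1}$ are proportional. But $\theta_l,\theta_{l+1}$ are a basis and $\theta_0\equiv\alpha\theta_l$ modulo $\theta_{l+1}$. Hence $\alpha=0$ in $k$.
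\end{proof}

\begin{Corollary}\label{cor: filtration}
Assume that $E-E_0$ is a union of twigs attached to $E_0$. If an infinitesimal automorphism $g$ of $R$ preserves the filtration of $R\otimes A$ by the order of vanishing along $E_0$, then $g$ lifts to $Y$.
\end{Corollary}

\begin{proof}
For $0\neq f\in R$, the quotient $g(f)/f$ is a unit in $\cO_{Y,E_0}\otimes A$. So $g$ extends over the generic point of $E_0$ and preserves $E_0$. By Lemma \ref{lem: twig}(1), we may apply Lemma \ref{lem: lifting} with $E'=E-E_0$.
\end{proof}

\begin{Proposition}\label{prop: nonklt}
Let $R$ be a singularity which is not klt, and let $Y$ be its minimal resolution with simple normal crossings. If no maximal twig of $E$ has determinant divisible by $p$, then $R$ is equivariant.
\end{Proposition}

\begin{proof}
By Lemma \ref{lem: lifting}, it suffices to exclude a polar cycle $(Z,\xi)$. Since $R$ is not klt, $E$ is not a chain of rational curves. So every rational curve with $t_C\leq1$ lies in a maximal twig, and maximal twigs are attached to curves with $g_C>0$ or $t_C\geq3$.

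Let $Z'$ be the $\mathbb Q$-divisor which agrees with $Z$ outside the maximal twigs and is orthogonal to their components. Its coefficient along the first curve of a twig is $\beta z_0/\alpha$. It is effective, and non-zero by Lemma \ref{lem: twig}(1). We reach a contradiction by showing that $Z'$ is nef.

It suffices to consider a curve $C\subseteq Z$ outside the twigs. Lemma \ref{lem: twig} gives $Z'\cdot C\geq Z\cdot C-\sum1/\alpha$, where the sum runs over the critical twigs attached to $C$. If $\xi$ is radial along $C$, there are no such twigs, so $Z'\cdot C\geq0$. Otherwise,
$$Z'\cdot C\geq2g_C-2+t_C-\sum1/\alpha.$$
The right-hand side can be negative only if $C$ is rational and $E$ is a star with three arms and $\sum1/\alpha>1$. Such a singularity is klt.
\end{proof}

Recall that the minimal resolution of a klt singularity is a chain of rational curves, or a star whose three arms have determinants $(2,2,\alpha)$, $(2,3,3)$, $(2,3,4)$ or $(2,3,5)$; see \cite[Section 3.3]{Ko}.

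\begin{Proposition}\label{prop: klt}
Let $R$ be a klt singularity which is not an RDP. Then $R$ is equivariant, unless $p=2$ and its graph is one of {\rm(a), (b), (c)} in Theorem \ref{thm: local}.
\end{Proposition}

\begin{proof}
Let $Y$ be the minimal resolution. Suppose that $(Z,\xi)$ is a polar cycle and that we are not in one of the excluded cases.

We have $K_Y+E\equiv\sum a(C)C$, where the log discrepancies $a(C)$ are smaller than $1$. So $Z-K_Y-E$ is not nef. By \eqref{eq: dichotomy}, it has non-negative degree on every curve with $t_C\leq2$. Hence $E$ is a star, and its centre $E_0$ satisfies $Z\cdot E_0\leq0$. By Lemma \ref{lem: twig}(1), the coefficient $d$ of $E_0$ in $Z$ is positive. By \eqref{eq: dichotomy}, $\xi$ is radial along $E_0$ and $Z\cdot E_0=0$.

Put $b=-E_0^2$ and $\eta=b-\sum_{j=1}^3\beta_j/\alpha_j>0$. Lemma \ref{lem: twig} gives
$$d\eta\leq\Sigma:=\sum_{j\text{ critical}}1/\alpha_j,$$
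and $p\mid\alpha_j$ for every critical arm. We claim that $d=1$.
\begin{itemize}
\item For $(2,2,\alpha)$, we have $\eta\geq b-2+1/\alpha$. If $p\neq2$, then $\Sigma\leq1/\alpha\leq\eta$. If $p=2$, then $b\geq3$ because (a) is excluded, so $\Sigma\leq1+1/\alpha\leq\eta$.
\item For $(2,3,\alpha)$ with $\alpha=3,4,5$, we have $\eta\geq\frac12,\frac5{12},\frac7{30}$, respectively, because $R$ is not an RDP. Moreover, $\Sigma\leq\frac23,\frac34,\frac12$. So $d\geq2$ forces $\alpha=5$ and $d=2$, with the arm $[2]$ critical. But a critical arm $[2]$ requires $d$ to be odd.
\end{itemize}
Since $d=1$, the first curve of each arm has coefficient at most $1$ in $Z$. Equality requires a critical arm consisting of $(-2)$-curves. As $Z\cdot E_0=0$, there are $b\geq2$ arms of $(-2)$-curves with determinant divisible by $p$. This leaves only $E_6$, $E_7$, and the graphs (a), (b), (c) with $p=2$, a contradiction.
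\end{proof}

\begin{Proposition}\label{prop: families}
If $p=2$ and the graph of $R$ is {\rm(a), (b)} or {\rm(c)}, then $R$ is not $T$-equivariant.
\end{Proposition}

\begin{proof}
Since $R$ is rational, a line bundle on the minimal resolution $Y$ is determined by its degrees on the exceptional curves \cite[Theorem 12.1]{Li1}. Let $E_0$ be the centre, with $E_0^2=-b$. Prolong each arm by a smooth non-exceptional curve meeting its last component transversally.

For $j=1,2$, let $M_j$ be the divisor with coefficients $1,2,\dots,\alpha_j$ along the $j$-th prolonged arm, counted from the centre. It has degree $1$ on $E_0$ and degree $0$ on the other exceptional curves. Hence $M_1-M_2$ is the divisor of a rational function $u$.

Let $E_1,\dots,E_{l+1}$ be the third prolonged arm. Define
$$m_0=3-b,\qquad m_1=1,\qquad m_{i+1}=b_im_i-m_{i-1},\qquad M=\sum_{i=1}^{l+1}m_iE_i.$$
Then $M$ is effective, $M\cdot E_0=1$ and $M\cdot E_1=b-3$, and all other degrees vanish.

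We claim that $H^1(\cO_Y(-M))=0$. Otherwise, there is a minimal cycle $W>0$ with $H^1(\cO_W(-M))\neq0$. For each component $C$ of $W$, minimality gives $H^1(\cO_C(C-W-M))\neq0$, that is, $(W+K_Y+M)\cdot C\geq0$. Let $w_i$ be the coefficient of $E_i$ in $W$. Summing over $C$ and using rationality, we obtain
$$2\leq q:=-W^2-K_Y\cdot W\leq w_0+(b-3)w_1.$$
Completing squares along the arms gives a contradiction in each case.
\begin{enumerate}
\item[(a)] Here $q\geq\sum_{i=0}^l(w_i-w_{i+1})^2+\sum_{i=1}^l(b_i-2)w_i(w_i-1)\geq(w_0-w_1)^2$, whereas $2\leq q\leq w_0-w_1$.
\item[(b)] Here $\frac5{12}w_0^2+3(w_1-\frac{w_0}3)^2\leq q+w_1\leq w_0$, so $w_0\leq2$. Then $w_0-w_1\geq2$ gives $(w_0,w_1)=(2,0)$, for which the left-hand side is $3$.
\item[(c)] Here $w_0\geq2$ and $w_0^2<-W^2=q+w_0\leq2w_0$.
\end{enumerate}

So $R\to H^0(\cO_M)$ is surjective. As $u$ is a unit near $M$, we may divide it by a unit of $R$ to achieve $u|_M=1$. Since $\alpha_1$ and $\alpha_2$ are even, $\omega=du/u$ is a section of $\Omega^1_Y(\log E)\cong S(K_Y+E)$. It has residue $1$ along the first arm $[2]$.

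Because $u|_M=1$, this section vanishes along $M-E_{l+1}$. In case (c), the coefficient $m_{l+1}=l+1$ is even, so it vanishes along all of $M$. In cases (a) and (b), let $M'=M-E_{l+1}$ and let $Z$ be the sum of $E_0$ and the first two arms. In case (c), let $M'=M$ and $Z=E$. Comparing degrees shows $K_Y+E-M'\sim Z$.

Thus $\omega$ gives a section of $S(Z)$ that does not vanish along the first arm, and so is not a section of $S$. This is a derivation of $R$. It does not lift, since $H^0(T_Y)=H^0(S)$.
\end{proof}

\begin{Example}\label{ex: counter}
Let $p=7$ and $h=y^4+x^3y^2+x^6$. We show that the singularity $R$ defined by
$$f=z^7-x^7z+h$$
is $T$-equivariant, but not equivariant. For the weights $(2,3)$, the complete intersection $k[x,y]/(h_x,h_y)$ has socle degree $14$. In this degree, the ideal is spanned by $x^4(y^2+2x^3)$ and $xy^2(2y^2+x^3)$, so it does not contain $x^7$.

Give $(x,y,z)$ the weights $(14,21,12)$. The initial form $z^7+h$ has degree $84$ and an isolated singularity. So the weighted blow-up is toroidal along its exceptional curve $E_0$, and resolving it attaches twigs to $E_0$.

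A derivation $D$ of $R$ satisfies $D(x)h_x+D(y)h_y=D(z)x^7$. Reducing modulo $(z,h_x,h_y)$, an ideal which contains $f$, shows that $D(z)$ is not a unit. So $D(z)$ has order at least $12$. If $D$ lowered the order of $x$ or $y$, then $h_x$ and $h_y$ would have a syzygy of degree less than $84$. This is impossible, as they form a regular sequence of degrees $70$ and $63$. Hence $D$ lifts by Corollary \ref{cor: filtration}.

Over $A=k[t]/(t^8)$, the substitution $z\mapsto z+tx+t^7$ takes $f$ to $f-tx^8$. Let $\mathfrak a\subseteq k[[x,y,z]]$ be generated by the monomials in $x,y$ of $(2,3)$-degree greater than $14$. Every element of $\mathfrak a$ has the form $Ph_x+Qh_y$, where $P$ and $Q$ have $(2,3)$-order in $x,y$ greater than $4$ and $5$, respectively. Therefore, a substitution $(x,y)\mapsto(x-t^iP,y-t^iQ)$ takes any given element of $f+t^i\mathfrak a[t]$ into $f+t^{i+1}\mathfrak a[t]$.

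Composing these substitutions, we obtain an automorphism of $R\otimes A$ which sends $z$ to an element congruent to $t^7$ modulo $(x,y,z)$. It does not preserve $\fm_R\otimes A$, so it does not lift.
\end{Example}

\section{Infinitesimal automorphisms of rational double points}\label{sec: rdp}

By \cite{Ar}, an RDP has the form $R=k[[x,y,z]]/(f)$ with $f=f_0+f_1$. Here $f_0$ is homogeneous of degree $h$ for the weights $w=(w_1,w_2,w_3)$ below, and $f_1$ is zero or a monomial of higher degree. We have $f_1=0$ in type $A$ and whenever the upper index is $0$.
$$
\begin{array}{|c|l|c|c|}\hline
&f_0&w&h\\\hline\hline
A_{n-1}&xy-z^n&(1,n-1,1)&n\\
D_n\ (p\neq2)&z^2+x^2y+y^{n-1}&(n-2,2,n-1)&2n-2\\
D_n\ (p=2,\ n=2m)&z^2+x^2y+xy^m&(n-2,2,n-1)&2n-2\\
D_n\ (p=2,\ n=2m+1)&z^2+x^2y+y^mz&(n-2,2,n-1)&2n-2\\
E_6\ (p\neq2)&z^2+x^3+y^4&(4,3,6)&12\\
E_6\ (p=2)&z^2+x^3+y^2z&(4,3,6)&12\\
E_7&z^2+x^3+xy^3&(6,4,9)&18\\
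E_8&z^2+x^3+y^5&(10,6,15)&30\\\hline
\end{array}
$$
Since $f_0$ is irreducible, the weighted order on $R$ is the valuation of the exceptional curve $E_0$ of the weighted blow-up. Since $w_1+w_2+w_3=h+1$, this curve is crepant, so it appears on the minimal resolution. In types $D$ and $E$ it is the centre of the star. Indeed, on the weighted blow-up, $-1/E_0^2=w_1w_2w_3/h$ equals $n-2$, $6$, $12$ or $30$, and this number occurs on the diagonal of the inverse Cartan matrix only at the centre. So Corollary \ref{cor: filtration} applies to $E_0$ in all types.

Let $N$ be the unipotent group of substitutions which add to each of $x,y,z$ a polynomial of strictly smaller weighted degree. Let $N_f\subseteq N$ be the closed subscheme of those $\varphi$ for which $\varphi(f)$ has no terms of degree less than $h$. Let $B_f$ be the local ring of $N_f$ at the identity. Note that $N_{f_0}$ is the stabilizer of $f_0$ in $N$.

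\begin{Proposition}\label{prop: defect}
An RDP has defect at most $\length(B_f)$, and $\length(B_f)\leq\length(B_{f_0})$.
\end{Proposition}

\begin{proof}
Lift an infinitesimal automorphism $g$ to an infinitesimal automorphism $\tilde g$ of $A[[x,y,z]]$. Then $\tilde g(f)=uf$ for a unit $u$.

There is a $\varphi\in N(A)$, trivial modulo $\fm_A$, such that $\psi=\varphi\circ\tilde g$ preserves the filtration by weighted order. This follows by induction on the length of $A$, because every derivation of $k[[x,y,z]]$ is the sum of an element of $\operatorname{Lie}N$ and a derivation preserving the filtration.

Now $\varphi(u)\varphi(f)=\psi(f)$ has order at least $h$. So $\varphi\in N_f(A)$, which gives a homomorphism $B_f\to A$. Modulo $\fm_{B_f}A$, we have $\tilde g=\psi$, and then $g$ lifts by Corollary \ref{cor: filtration}.

The inequality is semicontinuity in the family $t^{-h}f(t^{w_1}x,t^{w_2}y,t^{w_3}z)$, which degenerates $f$ to $f_0$.
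\end{proof}

\begin{Proposition}\label{prop: lengths}
If $f$ defines an RDP $y_0$, then $\length(B_f)\leq e(y_0)$, with equality if $f=f_0$.
\end{Proposition}

\begin{proof}
\underline{Type $A_{n-1}$.} Write $\varphi=(x+a,\ y+C(x,z),\ z+b)$. The coefficient of $y$ gives $a=0$. Then $xC=(z+b)^n-z^n$, which means $C=0$ and $b^{n_p}=0$.

\underline{Type $D_n$.} Write $\varphi=(x+B(y),\ y+a,\ z+dx+C(y))$, where $2\deg B<n-2$ and $2\deg C<n-1$. If $p\neq2$, the terms involving $z$ give $d=C=0$. Those involving $x$ then give $a=B=0$.

If $p=2$, the terms involving $x$ or $z$ give $a=d^2$ and $d^{n_2}=0$. The remaining condition is
$$C^2+(y+d^2)B^2+y^mB=0\quad(n=2m),\qquad C^2+yB^2+y^mC=0\quad(n=2m+1).$$
Over $k$ there is only the zero solution. In the first equation, the lowest term of $yB^2$ cannot cancel; in the second, the lowest term of $C^2$ cannot cancel.

The unknown $d$ has weight $1$, and the coefficients of $B$ and $C$ have weights $1,2,\dots,n-1$. The displayed condition consists of $n-1$ homogeneous equations of weights $2,4,\dots,2n-2$. So $B_{f_0}$ is a graded complete intersection of length $2^{n-1}n_2$.

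\underline{Type $E$.} Write
$$\varphi=(x+b_0+b_1y,\ \ y+a,\ \ z+c_0+c_1y+c_2y^2+dx),$$
where $c_2=0$ for $E_6$. If $p\neq2$, the terms involving $z$ force $\varphi(z)=z$. If $p\geq5$ and $f=f_0$, the terms involving $x^2$ give $b_0=b_1=0$, and then $a=0$ except for $E_8$ with $p=5$. In the following cases, expanding $\varphi(f)$ gives the equations shown. Unknowns which are not displayed vanish.
$$
\begin{array}{|c|l|l|c|}\hline
p&\text{RDP}&\text{equations of }N_f&\text{length}\\\hline\hline
5&E_8^0&a^5=0&5\\\hline
3&E_6^0&a=-b_1^3,\quad b_0^3=b_1^9=0&27\\
3&E_7^0&a^3=0&3\\
3&E_8^0&b_0^3=b_1^3=0&9\\
3&E_6^1\ (f_1=x^2y^2),\ E_8^1\ (f_1=x^2y^3)&b_1^3=0&3\\\hline
2&E_6^0&a^2=0&2\\
2&E_7^0&c_0^2=c_1^2=c_2^2=d^2=0&16\\
2&E_8^0&a=c_2^2,\quad b_0=d^2,\quad c_0^2=c_1^2=c_2^8=d^4=0&128\\\hline
\end{array}
$$
In the next five cases, the coefficients of the listed monomials in $\varphi(f)$ have linear parts which span all the remaining unknowns. Hence $B_f=k$.
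$$
\begin{array}{|c|c|c|l|}\hline
p&\text{RDP}&f_1&\text{monomials}\\\hline\hline
5&E_8^1&xy^4&x^2,\ x^2y,\ xy^3\\
3&E_7^1&x^2y^2&x^2y,\ xy^2,\ y^4\\
3&E_8^2&x^2y^2&x^2y,\ xy^2,\ xy^3\\
2&E_6^1&xyz&xz,\ yz,\ y^2,\ y^3,\ xy^2,\ x^2y\\
2&E_8^4&xyz&xz,\ yz,\ y^2z,\ xy,\ xy^2,\ xy^3,\ x^2y\\\hline
\end{array}
$$
All other cases follow from $\length(B_f)\leq\length(B_{f_0})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: local}]
The klt singularities outside the list are equivariant by Propositions \ref{prop: klt}, \ref{prop: defect} and \ref{prop: lengths}. The RDPs in the list are not $T$-equivariant by \cite[Theorem 1.1]{Hi}, and the other members are not $T$-equivariant by Proposition \ref{prop: families}.

The maximal twigs of a log canonical singularity which is not klt have determinants in $\{2,3,4,6\}$ \cite[Section 3.3]{Ko}. So Proposition \ref{prop: nonklt} applies if $p\geq5$. The last assertion is Lemma \ref{lem: index}.
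\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: index}]
Let $X'\to X^c\to X$ be the contraction of the exceptional $(-2)$-curves; this is the RDP resolution of \cite{Li2}. Let $R$ be a rational singularity with minimal resolution $Y$. Then $\omega_R=H^0(\omega_Y)$. As $\omega_Y$ is nef, it is globally generated, and $\bigoplus_nH^0(\omega_Y^{\otimes n})$ is generated in degree $1$ \cite[Theorem 12.1 and \S7]{Li1}. Thus, over $R$, the surface $X^c$ is $\Proj\bigoplus_n(\omega_R^{\otimes n}/\text{torsion})$.

Infinitesimal automorphisms act on this algebra by pulling back $2$-forms on the punctured spectrum. Hence $\Aut^0_{X^c}=\Aut^0_X$. The bound now follows from Lemma \ref{lem: index} and Propositions \ref{prop: defect} and \ref{prop: lengths}, applied to $X'\to X^c$.

If $f=f_0$, let $X=\{f_0=0\}\subseteq\bbP(1,w_1,w_2,w_3)$ and let $X'$ resolve the origin of the affine part. Away from the origin $X$ is quasi-smooth, and $\omega_X^{-1}=\cO(2)$. So $X$ is a log del Pezzo surface. The infinitesimal group scheme $N_{f_0}$, whose length is the value in the table, acts faithfully on $X$.

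A non-zero element of $\operatorname{Lie}N_{f_0}$ lowers the order of $x$, $y$ or $z$ along $E_0$. A vector field on $X'$ cannot do this, since it is tangent to $E_0$. Hence $N_{f_0}\cap\Aut^0_{X'}$ is trivial, and the bound is attained.

It remains to treat $E_6^1$ and $E_8^1$ with $p=3$, where the bound is $3$. By \cite[Theorem 1.2]{MS}, each is the only singularity of a non-equivariant RDP del Pezzo surface.
\end{proof}

\begin{Remark}
The lengths of the $N_{f_0}$ agree with the dimensions of the mod $p$ Chow rings of the corresponding adjoint groups, computed by Kac \cite{Ka}. This fits with the relation between simultaneous resolutions and the cohomology of flag varieties found by Shepherd-Barron \cite{SB}. We do not use this observation.
\end{Remark}

\section{Finding a ruling through a long chain of $(-2)$-curves}\label{sec: ruling}

Let $X$ be a log del Pezzo surface. The surface $\wX$ is rational, and the exceptional curves of $\pi$ form trees of smooth rational curves with normal crossings. For such a curve $E$, put $c(E)=-E^2$ and let $a(E)\in(0,1]$ be its log discrepancy. Intersecting $\pi^*K_X=K_{\wX}+\sum(1-a(D))D$ with $E$ gives
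$$c(E)a(E)=2-\sum_{D\neq E}(1-a(D))\,D\cdot E.$$
In particular,
\begin{equation}\label{eq: single}
c(E)a(E)\leq2.
\end{equation}
If $E$ meets another exceptional curve $D$, then $c(E)a(E)\leq1+a(D)$ and $c(D)a(D)\leq1+a(E)$. Since $c(D)\geq2$, we obtain
\begin{equation}\label{eq: adjacent}
(2c(E)-1)a(E)\leq3\qquad\text{and}\qquad(c(E)-1)a(E)+(c(D)-1)a(D)\leq2.
\end{equation}
Every negative curve $C$ which is not $\pi$-exceptional is a $(-1)$-curve, and ampleness of $-K_X$ gives
\begin{equation}\label{eq: ample}
\sum_D(1-a(D))\,D\cdot C<1.
\end{equation}

The next lemma is a simple variant of Jiang's volume bound \cite{Ji}.

\begin{Lemma}\label{lem: volume}
Let $n\geq11$ and $\mld(X)>2/(n-4)$. Then every curve on $\wX$ has self-intersection at least $5-n$, and $K_X^2\leq n-\frac13$. Moreover, $K_X^2<n-1$ unless $\wX\cong\bbF_{n-5}$.
\end{Lemma}

\begin{proof}
The first claim is \eqref{eq: single}. If $\rho(\wX)\geq3$, then $\wX$ dominates a one-point blow-up of a Hirzebruch surface, hence both $\bbF_m$ and $\bbF_{m+1}$ for some $m$. So either $\wX\cong\bbF_{n-5}$, or $\wX$ dominates $\bbP^2$ or some $\bbF_m$ with $m\leq n-6$.

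Now $K_X^2\leq\operatorname{vol}(-K_{\wX})$, and the anti-canonical volume does not decrease under blowing down. It equals $9$ for $\bbP^2$, $8$ for $\bbF_0$ and $\bbF_1$, and $m+4+4/m$ for $\bbF_m$ with $m\geq2$. Both bounds follow.
\end{proof}

By a \emph{ruling} we mean a morphism to $\bbP^1$ with general fibre $\bbP^1$. A fibre is a \emph{string of length $l\geq 1$} between two sections if it is a chain of $l+1$ curves with self-intersections $-1,-2,\dots,-2,-1$, and the sections meet its two different ends.

The proof of the following proposition alternates extractions and contractions, in the manner of Keel and McKernan \cite{KM}. We use the cone and contraction theorems for klt surfaces \cite{Ta}.

\begin{Proposition}\label{prop: ruling}
Let $n\geq11$. Let $X$ be a log del Pezzo surface with a point $y$ of type $A_{n-1}$ and $\mld(X)>2/(n-4)$. Then $\wX$ has a ruling with two disjoint sections such that $\Gamma=\pi^{-1}(y)$ lies in a string of length $n$ between them.
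\end{Proposition}

\begin{proof}
We use induction on $\rho(\wX)$. If $\rho(X)\geq2$, put $T=X$. If $\rho(X)=1$, then $X$ has a singular point other than $y$, since a weak del Pezzo surface has Picard number at most $9$. In this case, choose an exceptional curve $E$ over such a point, and let $g\colon T\to X$ be the partial resolution extracting only $E$. With $a=a(E)$, we have $K_T=g^*K_X-(1-a)E$.

In both cases, $\rho(T)\geq2$, $-K_T$ is big, and $\mld(T)\geq\mld(X)$. Let $f\colon T\to X_1$ be the contraction of a $K_T$-negative extremal ray. It does not contract $E$, because $K_T\cdot E\geq0$. If $f$ is birational, then $\mld(X_1)\geq\mld(X)$, and $X_1$ is a log del Pezzo surface. Indeed, $-K_{X_1}$ is either the push-forward of an ample divisor or a big divisor on a surface of Picard number $1$.

Suppose first that $f$ is an isomorphism near $y$. Then $\wX\to\wX_1$ is a non-trivial sequence of blow-ups away from $\Gamma$, and $\wX_1$ has the desired ruling by induction. The ends of the string meet $\Gamma$, so their strict transforms are not $\pi$-exceptional. They therefore remain $(-1)$-curves. Thus no point of the string is blown up, and we are done.

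Now suppose that $f$ contracts a curve $C$ through $y$. The fibre $\Phi$ of $\wX\to X_1$ over $f(y)$ consists of the strict transform $\widetilde C$ and exceptional curves of $\wX\to T$. Every proper subconfiguration of $\Phi$ is negative definite. Hence $\widetilde C$ is a $(-1)$-curve, $\widetilde C\cdot\Gamma=1$, and $\widetilde C$ meets an end of $\Gamma$.

Let $\sigma\colon\wX\to W$ contract $\widetilde C+\Gamma$ to a smooth point $q$. A curve $D$ disjoint from $\Gamma$ satisfies
$$\sigma(D)^2=D^2+n(D\cdot\widetilde C)^2.$$
A further component of $\Phi$ meeting $\widetilde C$ would thus acquire positive self-intersection on $W$, by Lemma \ref{lem: volume}. This is impossible in a fibre of $W\to X_1$. So $\Phi=\widetilde C+\Gamma$. It follows that $f$ is birational, $W$ is the minimal resolution of $X_1$, and
$$K_{X_1}^2=K_T^2+n.$$
By Lemma \ref{lem: volume} for $X_1$, we cannot have $T=X$. Hence $\rho(X)=\rho(X_1)=1$.

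Put $c=c(E)$ and $m=E\cdot\widetilde C$. Since $g(C)^2>0>C^2$ and $y$ is the only singular point of $T$ on $C$, we have $m\geq1$. The self-intersection of $E$ on $T$ is at least $-c$, so
\begin{equation}\label{eq: volume}
K_{X_1}^2>n-(1-a)^2c.
\end{equation}

\underline{If $m\geq2$}, then $a>1/2$ by \eqref{eq: ample}, and $c\leq3$ by \eqref{eq: single}. So $K_{X_1}^2>n-1$, and $W\cong\bbF_{n-5}$. The only $\pi$-exceptional curves outside $\Gamma$ are then $E$ and a curve $D$ with $c(D)=n-5$. They are disjoint, since otherwise \eqref{eq: adjacent} gives $a(D)\leq3/(2n-11)\leq2/(n-4)$. Hence $a=2/c$ and $(1-a)^2c\leq1/3$. Now \eqref{eq: volume} contradicts Lemma \ref{lem: volume}.

\underline{If $m=1$}, then $E'=\sigma(E)$ is a smooth rational curve with $E'^2=\nu:=n-c\geq5$. As $H^1(\cO_W)=0$, the system $|E'|$ is base point free of dimension $\nu+1$. It therefore maps $W$ birationally onto a surface of minimal degree $\nu$. By \cite{EH}, this is a rational normal scroll $S(d,\nu-d)$ with $0\leq d\leq\nu/2$. We obtain a birational morphism $W\to\bbF_{\nu-2d}$ and a ruling of $W$ with section $E'$. On the scroll, a minimal section has degree $d$, and all other horizontal curves have degree at least $\nu-d\geq3$.

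Since $\rho(X_1)=1$, some exceptional curve $D$ of $W\to X_1$ is horizontal. Its degree is $D\cdot E'=D\cdot E\leq1$. So $D$ is the strict transform of the minimal section, and $d\leq1$. If $d=1$, then $D$ meets $E$ and $c(D)\geq\nu-2$. In this case, \eqref{eq: adjacent} gives $(n-4)\mld(X)\leq2$, which is excluded.

So $d=0$, and $D$ and $E$ are disjoint sections on $\wX$. The map $\sigma$ blows up $q$ and then $n-1$ infinitely near points on $E'$. The strict transform of the fibre component through $q$ meets the end of $\Gamma$ opposite to $\widetilde C$. It is not $\pi$-exceptional, so it is a $(-1)$-curve. Together with $\Gamma$ and $\widetilde C$, it forms the desired string.
\end{proof}

For a non-zero binary form $F$ of degree $c_1+c_2$, where $c_1,c_2\geq2$, put
$$X_F=\{uv=F(s,t)\}\subseteq\bbP(1,1,c_1,c_2).$$
This surface has two points of types $\frac1{c_i}(1,1)$ on $\{s=t=0\}$, and a point $A_{l-1}$ for each root of $F$ of multiplicity $l\geq2$. Since $\omega^{-1}_{X_F}=\cO(2)$, it is a log del Pezzo surface with $\mld(X_F)=2/\max\{c_1,c_2\}$.

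On its minimal resolution, $[s:t]$ defines a ruling with disjoint sections of self-intersections $-c_1$ and $-c_2$. The singular fibres are strings between them, one of length $l$ for each root of multiplicity $l$. Conversely, these data determine the ruled surface. It is obtained from $\bbF_{c_1}$ by successively blowing up the divisor of $F$ on a section disjoint from the negative one.

\begin{Theorem}\label{thm: hypersurface}
Let $n\geq11$. Let $X$ be a log del Pezzo surface with a point of type $A_{n-1}$ and $\mld(X)>7/(2n+1)$. Then $X\cong X_F$, where $F$ has a root of multiplicity $n$.
\end{Theorem}

\begin{proof}
Since $7/(2n+1)>2/(n-4)$, Proposition \ref{prop: ruling} provides a ruling with disjoint sections $S_1,S_2$ and a string of length $n$. Put $c_i=-S_i^2$.

Contracting a vertical $(-1)$-curve $C$ raises $(S_1-S_2)^2$ by $((S_1-S_2)\cdot C)^2$, and $(S_1-S_2)^2=0$ on a $\bbP^1$-bundle. So $c_1+c_2$ is a sum of non-negative contributions of the singular fibres. Our string contributes $n$. A fibre in which $S_1$ and $S_2$ meet different components contributes at least $1$.

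By Lemma \ref{lem: volume}, we have $c_i\leq n-5$. Hence $c_i\geq5$, both sections are $\pi$-exceptional, and $a(S_i)\leq2/5$. By \eqref{eq: single} and \eqref{eq: adjacent},
\begin{equation}\label{eq: bounds}
c_i<\frac{4n+2}7,\qquad\text{and}\qquad c_i<\frac{3n+5}7\ \text{ if $S_i$ meets another exceptional curve}.
\end{equation}
Let $\Phi$ be another singular fibre, and let $C_i$ be its component meeting $S_i$.

Suppose that $C_1=C_2$. By \eqref{eq: ample}, this is not a $(-1)$-curve, so it is $\pi$-exceptional. Then \eqref{eq: bounds} gives $c_1+c_2<(6n+10)/7<n$, which is absurd. So $C_1\neq C_2$, and $c_1+c_2\geq n+1$. The two bounds in \eqref{eq: bounds} add up to $n+1$, so neither $C_i$ is $\pi$-exceptional. Thus both are $(-1)$-curves of multiplicity $1$ in $\Phi$.

A $(-1)$-curve of multiplicity $1$ meets exactly one other component of its fibre, and that component also has multiplicity $1$. We apply this repeatedly while contracting. Either $\Phi$ is a string between $S_1$ and $S_2$, or each $C_i$ is followed by a chain of $l_i\geq0$ curves of self-intersection $-2$, without further branches, and then by a curve of self-intersection at most $-3$.

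Consider the second case. Comparison with the singularity $[2,\dots,2,3]$, by the negativity lemma, shows that the neighbour $D_i$ of $C_i$ in $\Phi$ has $1-a(D_i)\geq1/(2l_i+3)$. By \eqref{eq: single} and \eqref{eq: ample},
$$\frac2{c_i}\geq a(S_i)>\frac1{2l_i+3},\qquad\text{so}\qquad l_i>\frac{c_i-6}4.$$
Contracting the $C_i$ and their two chains first, we see that $\Phi$ contributes at least $l_1+l_2+2>\frac14(c_1+c_2)-1$. Hence
$$c_1+c_2>\frac43(n-1)>\frac{8n+4}7,$$
contradicting \eqref{eq: bounds}.

So all singular fibres are strings between $S_1$ and $S_2$, and $\wX$ is the minimal resolution of some $X_F$. Both $X$ and $X_F$ arise from $\wX$ by contracting all curves of self-intersection at most $-2$. Hence $X\cong X_F$.
\end{proof}

\section{Automorphism schemes of non-equivariant log del Pezzo surfaces}\label{sec: final}

\begin{proof}[Proof of Theorem \ref{thm: classification}]
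Assume that $X$ is non-equivariant. By Theorem \ref{thm: local}, it has a point $y$ of type $A_{n-1}$ with $p\mid n$. By Theorem \ref{thm: hypersurface}, we have $X\cong X_F$. The bound on $\mld(X)$ gives
$$\deg F=c_1+c_2<\frac{8p+4}7<2p.$$
So $n=p$, and $y$ is the only non-equivariant singularity of $X$.

Suppose that $F$ has at least three distinct roots besides the one corresponding to $y$. Let $X'\to X$ resolve all singular points except $y$. Every infinitesimal automorphism $g$ of $X$ lifts to $X'$, and then descends along the ruling $X'\to\bbP^1$. It preserves the components of the singular fibres not containing $y$, because these are negative curves in the smooth locus. So $g$ fixes three points of $\bbP^1$, and acts trivially on $\bbP^1$.

Near $y$, the surface is given by $uv=z^p$, where $z$ is a coordinate on $\bbP^1$. The automorphism $g$ fixes $z$ and preserves the Jacobian ideal $(u,v)$. Hence it preserves the maximal ideal and lifts to the blow-up of $y$. The only singularity of this blow-up is of type $A_{p-3}$, so $g$ lifts to $\wX$. This would make $X$ equivariant. Therefore, $F$ has at most two further roots, and $F=(s-t)^ps^it^j$ in suitable coordinates.

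Conversely, let $X=X_F$ with $F$ of this form. The $\mu_p$-action $[\lambda s:t:\lambda^iu:v]$ preserves $X$ and moves the singular point $y=[1:1:0:0]$. So it does not lift to $\wX$. As above, the bound on $\mld(X)$ shows that $y$ is the only non-equivariant singularity. By Theorem \ref{thm: index}, the index of $\Aut^0_{\wX}$ is therefore $p$, and $\Aut_X^0=\langle\mu_p,\Aut^0_{\wX}\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: threshold}]
Assume $p>\max\{7,4/\varepsilon-1\}$ and let $X$ be an $\varepsilon$-lc del Pezzo surface. Then $p\geq11$ and
$$\mld(X)>\frac4{p+1}>\frac7{2p+1}.$$
Every surface listed in Theorem \ref{thm: classification} has $\max\{c_1,c_2\}\geq(p+1)/2$, hence $\mld\leq4/(p+1)$. So $X$ is equivariant.

If $11\leq p\leq4/\varepsilon-1$, then
$$\{uv=(s-t)^p\}\subseteq\bbP\big(1,1,\tfrac{p-1}2,\tfrac{p+1}2\big)$$
has $\mld=4/(p+1)\geq\varepsilon$, and it is non-equivariant by Theorem \ref{thm: classification}.

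If $p\leq7$, there are non-equivariant RDP del Pezzo surfaces, and these are $\varepsilon$-lc for every $\varepsilon\leq1$. Such surfaces are given in \cite[Theorem 1.2]{MS} for $p=3,5,7$, and the quadric cone is one for $p=2$ \cite[Remark 1.3]{MS}.
\end{proof}

\end{document}
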